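# Ubiquity of locally finite graphs: thick ends and well-quasi-ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andreae conjectured that every connected locally finite graph is ubiquitous with respect to the minor relation. We prove this for all such graphs with finitely many ends, whatever the degrees of the ends. We also show that the full conjecture is equivalent to the well-quasi-ordering of the connected locally finite graphs. It therefore follows from Thomas's conjecture on countable graphs, and it implies that the finite graphs are better-quasi-ordered.

## 1. Introduction

Write $\preccurlyeq$ for the minor relation. A graph $G$ is *ubiquitous* if $\aleph_0G\preccurlyeq\Gamma$ whenever $nG\preccurlyeq\Gamma$ for all $n$. Halin [H65] proved that the ray is ubiquitous. Andreae [A02] found an uncountable graph which is not, and proposed the following.

**The Ubiquity Conjecture.** *Every connected locally finite graph is ubiquitous.*

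Carmesin [C] showed that connectedness is needed. Andreae [A13] settled several cases with finite blocks, and Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen treated the grid and related graphs in [II]. The strongest general result that we know of is also theirs.

**Theorem 1.1** ([III, Theorem 1.5]). *Every connected locally finite graph with an extensive tree-decomposition is ubiquitous.*

They construct such decompositions for graphs of finite tree-width and for graphs with finitely many ends, all of them thin. In the presence of a thick end the conjecture remained open even for one-ended graphs. Our first result contains both of their cases and allows thick ends.

**Theorem 1.2.** *Let $G$ be a connected locally finite graph in which each end is isolated or has a neighbourhood of finite tree-width. Then $G$ is ubiquitous. In particular, every connected locally finite graph with finitely many ends is ubiquitous.*

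Our second result determines the strength of the whole conjecture.

**Theorem 1.3.** *The Ubiquity Conjecture holds if and only if*

(W) *the connected locally finite graphs are well-quasi-ordered by the minor relation.*

Statement (W) is a special case of Thomas's conjecture [T] that the countable graphs are well-quasi-ordered. We do not decide (W), so the Ubiquity Conjecture itself stays open. However, two natural next steps beyond Theorem 1.2 would already solve long-standing problems about finite graphs.

**Theorem 1.4.**

1. *If all connected locally finite graphs with finite blocks are ubiquitous, as conjectured in [III, Conjecture 9.1], then the finite graphs are better-quasi-ordered by the minor relation.*
2. *If all connected locally finite graphs with exactly one non-isolated end are ubiquitous, then the minor-closed classes of finite graphs are well-quasi-ordered by inclusion.*

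## 2. Proof sketch

For the positive results we show that $G$ is minor-equivalent to a graph with an extensive tree-decomposition. Roughly, we need neighbourhoods of each end $\omega$ that can be re-embedded arbitrarily close to $\omega$, with their boundary vertices reached by disjoint paths from their old positions.

For thin ends one applies well-quasi-ordering to neighbourhoods with boundaries of a fixed size, as in [III]. For thick ends the boundaries grow, and the image of a boundary may be impossible to reach by disjoint paths.

We therefore apply well-quasi-ordering to one fixed neighbourhood, labelling its edges close to $\omega$. This gives models whose edges lie far out, although their branch sets may wander back. We reroute these models until only boundedly many branch sets return. The returning branch sets then supply the paths we need.

For the converse we use an antichain as an infinite set of colours. We place the colours in a planar graph so that any finite number of disjoint rays can collect them in order, but infinitely many cannot.

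Section 4 reduces ubiquity to the existence of *weakly movable cones*. Section 5 contains the rerouting lemmas and Section 6 the applications of well-quasi-ordering. We combine them in Section 7 and prove the converse in Section 8.

## 3. Preliminaries

The graphs $G$ and $H$ are connected and locally finite. The letters $X,Y,Z$ denote finite vertex sets, and $N[X]$ is $X$ together with its neighbours. The component $C(X,\omega)$ of $G-X$ containing the end $\omega$ is a *neighbourhood* of $\omega$. An end is *isolated* if some neighbourhood of it contains no other end. It is *thin* if its degree is finite, and *thick* otherwise.

A *model* of a minor consists of disjoint branch sets, which we take to be finite trees, and representing edges. It induces a continuous map on ends. It *fixes* a subgraph $F$ if every vertex of $F$ lies in its own branch set and every edge of $F$ represents itself. We then write $H\preccurlyeq_FH'$.

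A rooted tree-decomposition is *extensive* if its tree is locally finite, its parts are finite, every vertex lies in finitely many parts, and every tree edge $e$ has the following property. Let $S(e)$ be its separator and $B(e)$ the union of the parts above $e$. Then there are disjoint equivalent rays $R_s$ starting at the vertices $s\in S(e)$, and edges $e'$ arbitrarily far above $e$, such that:

- each $R_s$ meets $S(e')$;
- $G[B(e)]-E(G[S(e)])$ has a model in $G[B(e')]$ in which the branch set of each $s$ contains $V(R_s)\cap S(e')$.

### 3.1. Known results

**(K1)** [RS23, (1.7)] Finite graphs with vertices and edges labelled from a well-quasi-order are well-quasi-ordered by labelled minors. Here each branch set must contain a vertex with at least the required label, and each representing edge must have at least the required label.

**(K2)** [T], see [III, Lemma 5.11]. For all $k,\ell$, the graphs of tree-width at most $k$ with $\ell$ named roots are well-quasi-ordered by minors fixing the roots.

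**(K3)** [RS21] Suppose $q$ disjoint paths span a finite graph, and no other set of disjoint paths joins the same pairs. Then the tree-width of the graph is bounded in terms of $q$.

**(K4)** [H65, H74] A thick end contains infinitely many disjoint rays. An end of finite degree $d$ has arbitrarily small neighbourhoods with a boundary of size $d$. Menger's theorem holds between an end and a finite set of vertices and other ends, with rays and double rays as paths and finite vertex sets as separators.

### 3.2. Frames and rungs

An *$\omega$-frame* is a finite indexed family $\mathcal R=(R_i)$ of disjoint $\omega$-rays. The *$X$-part* of a ray is its initial segment up to its last vertex in $X$, or its first vertex if it misses $X$. An *$X$-variant* of $\mathcal R$ is a frame with the same $X$-parts. Write $\mathcal R\sim\mathcal S$ if, for every $X$, some $X$-variant of $\mathcal R$ has its $i$th ray ending in a tail of $S_i$, for all $i$.

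A variant ending in $\mathcal S$ can be continued along any $X'$-variant of $\mathcal S$, provided $X'$ is large. So $\sim$ is transitive. The weak linking lemma [I, Lemma 4.3] says that two $\omega$-frames of equal size can be linked beyond any $X$. By the pigeonhole principle, $\mathcal R\sim\mathcal S\pi$ for some re-indexing $\mathcal S\pi$ of $\mathcal S$. Since $\mathcal R\sim\mathcal R\pi$ implies $\mathcal R\pi\sim\mathcal R$ by iteration, $\sim$ is an equivalence relation.

Given $X_1$, we can choose sets $X_1\subseteq X_2\subseteq\cdots$ exhausting $V(G)$ and finite connected graphs $K_i\subseteq C(X_i,\omega)$, the *rungs*, such that $V(K_i)\subseteq X_{i+1}$ and $K_i$ contains all neighbours of $X_i$ in $C(X_i,\omega)$. An $\omega$-ray that meets $X_i$ meets $K_i$ after its last vertex in $X_i$.

## 4. Movable cones and extensive tree-decompositions

**Definition 4.1** (Sketch). A *sketch* $\Lambda$ in $H$ consists of a finite subgraph $F$, its *finite part*, and finitely many disjoint rays which meet $F$ exactly in their first vertices, the *terminals*.

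A set $X$ is *closed* if it contains $V(F)$ and meets each ray in an initial segment. For closed $X$, let $\Lambda^X$ consist of $F$, the components of $H-X$ containing tails of the rays, and an edge from each terminal to the first vertex of its ray outside $X$.

We regard a frame indexed by $S$ as a sketch with finite part $S$. For a graph $P$ put $P^X=P$. For graphs or sketches, write $P\preccurlyeq_{F_0}P'$ if for every closed $X'$ there is a closed $X$ with $P^X\preccurlyeq_{F_0}P'^{X'}$.

This relation is transitive, and $\Lambda\preccurlyeq_FH$. Moving the terminals outwards along their rays gives a sketch that is equivalent under this relation. So does replacing a frame by a $\sim$-equivalent one.

For each end $\eta$, fix a sequence $\mathcal T_\eta$ of $\deg(\eta)$ disjoint $\eta$-rays. A sketch is *standard* if its finite part is connected and induced, and its rays are tails of the first few members of finitely many $\mathcal T_\eta$, with the omitted initial segments lying in the finite part. Ordered by inclusion, the standard sketches form a directed set.

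Every sketch $\Lambda$ satisfies $\Lambda\preccurlyeq_F\Lambda'$ for all sufficiently large standard $\Lambda'$. Indeed, route the rays of $\Lambda$ into the families $\mathcal T_\eta$ by variants, and back again inside the neighbourhoods. Among the vertices of $F$, only the terminals need non-trivial branch sets.

**Definition 4.2** (Cone). Let $C$ be a neighbourhood of $\omega$. Partition the edges leaving $C$ into classes, each with a common endvertex outside $C$. Add to $C$ one *root* for each class, incident with the edges of that class. The resulting graph $U$, with root set $S$, is a *cone at $\omega$* with *interior* $C$ if it has a *root frame*, that is, an $\omega$-frame starting at $S$. It is *plain* if different roots come from different vertices.

Sketches in $U$ always contain $S$ in their finite parts. The cone is *movable* if $U\preccurlyeq_S\mathcal R$ for every root frame $\mathcal R$. It is *weakly movable* if $\Lambda\preccurlyeq_S\mathcal R$ for every sketch $\Lambda$ in $U$ and every root frame $\mathcal R$.

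Cones with some property exist *arbitrarily small* if their interiors can be chosen to avoid any given finite set.

**Lemma 4.3.** *If $U\preccurlyeq_S\mathcal T$ for some $\omega$-frame $\mathcal T$ indexed by $S$, then $U$ is movable. If every sketch $\Lambda$ in $U$ satisfies $\Lambda\preccurlyeq_S\mathcal T$ for some such $\mathcal T$, then $U$ is weakly movable.*

*Proof.* Let $\mathcal R$ be a root frame. Let $P$ be $U$ in the first case, and a sketch above both $\Lambda$ and $\mathcal R$ in the second. Then $\mathcal R\preccurlyeq_SP\preccurlyeq_S\mathcal R\pi$ for some permutation $\pi$. Re-indexing and iterating gives $\mathcal R\pi\preccurlyeq_S\mathcal R\pi^2\preccurlyeq_S\dots\preccurlyeq_S\mathcal R$. ∎

Suppose now that every end of $H$ has arbitrarily small weakly movable cones, and let $F\subseteq H$ be finite. By compactness, finitely many such cones $U_1,\dots,U_r$ have interiors $C_i$ which avoid $F$ and cover all ends. Choose root frames $\mathcal R_i$, viewed in $H$, and put
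$$H_0=H,\qquad H_i=(H_{i-1}-C_i)\cup\mathcal R_i .$$
Then $H_r$ is a sketch. Its rays are tails of those $\mathcal R_i$ whose end lies in no later $C_j$. We call $H_r$, and any sketch obtained from it by enlarging the finite part, a *skeleton over $F$*.

**Lemma 4.4.** *Every skeleton $\Sigma$ over $F$ satisfies $H\preccurlyeq_F\Sigma$. Consequently, every weakly movable cone in $H$ is movable.*

*Proof.* Let $\Lambda_0$ be a sketch containing $F$, and put $\Lambda_i=(\Lambda_{i-1}-C_i)\cup\mathcal R_i$. Weak movability, applied to the part of $\Lambda_{i-1}$ in $U_i$, gives $\Lambda_{i-1}\preccurlyeq_F\Lambda_i$. Since $\Lambda_r\subseteq H_r$, we get $\Lambda_0\preccurlyeq_F\Sigma$.

Now take finite graphs $F=F_1\subseteq F_2\subseteq\cdots$ exhausting $H$, and skeletons $\Sigma_n$ over $F_n$ with $\Sigma_1=\Sigma$. Given $X_1$, the first paragraph yields sets $X_n$ with $\Sigma_{n+1}^{X_{n+1}}\preccurlyeq_{F_n}\Sigma_n^{X_n}$. Compose these models. From step $n$ onwards, the branch sets of the vertices of $F_n$ increase and its representing edges are constant. The unions form a model of $H$ in $\Sigma^{X_1}$ fixing $F$.

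For the last statement, apply this to a cone $U$ and its roots: $U\preccurlyeq_S\Sigma\preccurlyeq_S\mathcal R$. ∎

**Theorem 4.5.** *If every end of $G$ has arbitrarily small weakly movable cones, then $G$ is minor-equivalent to a connected locally finite graph with an extensive tree-decomposition. In particular, $G$ is ubiquitous.*

*Proof.* We build graphs $G_n$, each consisting of a finite graph and finitely many *tips*. We start with $G_0=G$, regarded as one tip without roots.

To obtain $G_{n+1}$, do the following for each tip $H$ of $G_n$. Choose a finite $F\subseteq H$ containing its roots, and a skeleton $\Sigma$ over $F$ with connected finite part and with terminals outside $F$. Replace $H$ by $\Sigma^Y$, for $Y$ large enough to separate the ends of $\Sigma$. The new tips are the graphs $\mathcal T^Y$, where $\mathcal T$ is the frame of $\Sigma$ at one of its ends, the *centre* of that tip.

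Each new tip has the form $\mathcal R_i^Y\preccurlyeq U_i$, so it is a movable cone by Lemmas 4.3 and 4.4. Moreover $H\preccurlyeq_F\Sigma^Y$, and $\Sigma^Y$ has a model in $H$ fixing its finite part. We impose two further conditions.

(a) If $H$ has centre $\eta$, we take the last cone $U_r$ to be at $\eta$. Follow the rays of a root frame of $H$ until they first enter $C_r$, and continue along the corresponding rays of $\mathcal R_r$. We include the initial segments of these rays in the finite part. That part then contains disjoint paths from the roots of $H$ to roots of the new tip at $\eta$, meeting the latter only in their last vertices.

(b) For each $i\le n$, the graphs $F$ contain the portions in the tips of the current images of the first $n$ vertices and edges of $G_i$. Here images are taken under the composite model of $G_i$ in $G_n$.

Let $G^*$ be the union of all the finite parts. These form a tree-decomposition of $G^*$ with one node for each tip. Its tree is locally finite, and every vertex lies in at most two parts.

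For a tip $H$ with roots $S$, let $H^*$ be the union of the parts that descend from it. Taking unions of composite models as in Lemma 4.4 gives $H^*\preccurlyeq_SH$. By (b), it also gives $H\preccurlyeq_SH^*$. In particular $G^*$ and $G$ are minor-equivalent.

Let $H=H^0,H^1,\dots$ be the successive tips with a common centre. The paths from (a) concatenate to disjoint rays $R_s$ in $G^*$, for $s\in S$, which meet the root set of each $H^j$ exactly once. These rays are equivalent because the parts are connected.

Follow them to the roots of $H^j$ and continue along a root frame of $H^j$. This determines a root frame of $H$. Since $H$ is movable, it has a model in $H^j$ in which the branch set of $s$ contains the root of $H^j$ on $R_s$. Composing $H^*\preccurlyeq H\preccurlyeq H^j\preccurlyeq(H^j)^*$ shows that the decomposition is extensive.

Ubiquity is invariant under minor-equivalence, so Theorem 1.1 applies. ∎

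## 5. The structure of thick ends

In this section $G$ has no $K_{\aleph_0}$ minor, $\omega$ is a thick end, and all frames are $\omega$-frames.

**Definition 5.1.** Two indices $a,b$ of a frame $\mathcal R$ are *joinable* if, for every $X$, there are an $X$-variant $\mathcal R'$ with the same tails and an $R'_a$–$R'_b$ path avoiding $X$ and the other rays of $\mathcal R'$. Let $J(\mathcal R)$ be the graph of joinable pairs.

This is a variant of the ray graph of [II], and the next lemma is related to the bare paths found there. The graph $J(\mathcal R)$ contains the ray graph, so it is connected. By composing variants, it depends only on the $\sim$-class of $\mathcal R$. Hence its isomorphism type depends only on $|\mathcal R|$.

**Lemma 5.2.** *There is an $n_0$ such that every frame $\mathcal R$ of size at least $n_0$ has a set $Q$ of $n_0$ indices with the following property. For every $Q'\supseteq Q$, the graph $J(\mathcal R)$ is a subdivision of $J(\mathcal R|Q')$, whose subdividing vertices are the indices outside $Q'$.*

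*Proof.* Deleting a ray $R_v$ preserves all other joinable pairs. It also makes any two neighbours of $v$ joinable: join them to $R_v$ one after the other, and use the segment of $R_v$ in between.

If $J$ were complete for all frames, we could add rays one at a time and join each to all earlier ones, obtaining a $K_{\aleph_0}$ minor. So $J$ is incomplete for frames of some size $k$. Deleting a connected set of indices makes its neighbourhood complete. Hence no $J(\mathcal R)$ has a $K_{1,k}$ minor.

In particular, degrees and numbers of leaves are bounded. So is the number of vertices of degree at least $3$, since the stars at $k$ of them at pairwise distance at least $3$ would extend to a spanning tree with $k$ leaves. Thus every large $J(\mathcal R)$ has a vertex of degree $2$ with non-adjacent neighbours.

Let $e(n)$ be the number of edges of $J$ for frames of size $n$. Deleting such a vertex shows that $e(n-1)\ge e(n)-1$ for large $n$. Since $e(n)\ge n-1$, equality holds for all $n$ beyond some large $n_0$. For these $n$, deleting such a vertex from the frame just suppresses it in $J$. Repeat this until $n_0$ indices remain, and call their set $Q$. The indices outside any $Q'\supseteq Q$ can then be suppressed in the same way. ∎

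We call the ends of a forest its *arms*. If there are finitely many and all lie in $\omega$, their tails form a frame, and joinability of arms refers to this frame. A ray is *from $S$* if it starts in $N[S]$.

**Lemma 5.3.** *Let the finite set $S$ contain the first vertices of a frame of size $m$. There is a finite $Z\supseteq N[S]$ with the following property. Let $\Phi$ be a forest with at most $m$ arms, all in $\omega$. Suppose its components are rays from $S$, together with at least one tree, where each tree avoids $Z$ and is a union of double rays. Then some tree contains a double ray $D$ whose arms are joinable. Moreover, there are disjoint rays from $S$, avoiding $D$, which end in the other arms of $\Phi$.*

*Proof.* **Finding $D$.** Choose disjoint rays $P_a$ from $S$, one ending in each arm $a$, with as few edges outside $\Phi$ as possible. Let $F_a$ be the longest tail of $P_a$ in $\Phi$. Call $a$ *unsettled* if $F_a\ne P_a$. All arms of trees are unsettled.

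Suppose no tree contains a path between two of the $F_a$ that is internally disjoint from $\bigcup P_a$. For each unsettled $a$, let $L_a$ be a path in $\Phi$ which leaves $F_a$ and stops at the first vertex $y_a$ of $\bigcup P_a$. In a tree we walk towards another arm, and in a ray we walk backwards. In the second case $y_a$ exists, since otherwise we could replace $P_a$ by that ray.

By our supposition, the $L_a$ have disjoint interiors, and $y_a\in P_{c(a)}-F_{c(a)}$ for some unsettled $c(a)$. For each $a$ on a cycle of the map $c$, replace $P_a$ by the ray that follows $P_{c(a)}$ to $y_a$, then $L_a$, then $F_a$. This reduces the number of edges outside $\Phi$, a contradiction.

So such a path exists, between $F_a$ and $F_b$ say. With tails of these two rays it forms $D$.

**Choosing $Z$.** It suffices to treat each size $n\le m$ separately. Fix a frame $\mathcal R$ of size $n$. There is a closed $X\supseteq N[S]$ with the following property for all non-joinable $a,b$. In no $X$-variant with the tails of $\mathcal R$, in any order, are the rays ending in $R_a$ and $R_b$ joined by a path avoiding $X$ and the other rays. Otherwise one order $\pi$ would work for all $X$. Then $\mathcal R\sim\mathcal R\pi$, and first undoing $\pi$ would show that $a,b$ are joinable.

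Take $n$ rungs beyond $X$, and let $Z$ be a closed set containing $X$ and these rungs. Index the rays $P_a$ so that $(P_a)\sim\mathcal R$. Consider the union of the rungs and of the segments of all the $R_i$ and $P_i$ between their last visits to $X$ and to $Z$. Fewer than $n$ vertices miss one rung and one segment of each kind. So Menger's theorem gives an $X$-variant of $\mathcal R$ that ends with the tails of the $P_i$ after $Z$.

Since $D$ avoids $Z$, its middle path joins two rays of this variant and avoids the others. Continue the variant back into $\mathcal R$. By the choice of $X$, the arms of $D$ are joinable. ∎

The next lemma removes the bound on the number of arms.

**Lemma 5.4.** *For every finite set $A$ there is a $c$ with the following property. Let $\Phi$ be a forest which is a sketch with only $\omega$-rays, and in which every component with fewer than two arms meets $A$. If $\Phi$ has more than $c$ components, then two arms of one component are joinable.*

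*Proof.* Put $m=2n_0+4$. Let $S^+$ denote a finite connected set containing the set $Z$ that Lemma 5.3 gives for $S$. Choose $S_0\supseteq A$ as in that lemma, and put $S_{i+1}=S_i^{++}$ and $c=n_0+|S_{n_0+1}|$.

Then $\Phi$ has at least $n_0$ arms, and some component $T_0$ avoids $S_{n_0+1}$. Let $J$ be the graph of joinable arms, and take $Q$ from Lemma 5.2. Suppose that no edge of $J$ joins two arms of one component.

Call $q\in Q$ *$i$-lonely* if it is the only arm of its component of $\Phi-S_i$. These sets increase with $i$, so they agree for $i$ and $i+1$ for some $i\le n_0$. Put $S=S_i$, $Z_0=S^+$ and $Z_1=S_{i+1}$.

A *bridge* is a double ray $D\subseteq\Phi-Z_1$, with arms $a,b$ say, together with a family $\mathcal P$ of disjoint rays from $S$ that avoid $D$ and end in the arms in $Q\setminus\{a,b\}$.

A bridge exists. Indeed, the lonely arms have disjoint rays from $S$ in $\Phi-S$. The other arms in $Q$ lie in components of $\Phi-Z_1$ with at least two arms. In each of these take a union of double rays containing its arms from $Q$ and at most one more. If there are no such components, take a double ray in $T_0$. Now apply Lemma 5.3.

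For any bridge, Lemma 5.3 shows that $a,b$ are joinable in the subframe on $Q\cup\{a,b\}$. So they are the ends of a unique path in $J$ with no inner vertex in $Q$. Choose the bridge so that this path is shortest. By our supposition it has an inner vertex $\ell$. In the subframe on $Q'=Q\cup\{a,b,\ell\}$, the neighbours of $\ell$ are exactly $a$ and $b$, and these are not adjacent.

Let $T$ be the component of $\Phi-(D\cup\bigcup\mathcal P\cup Z_1)$ containing the arm $\ell$.

Suppose first that $T$ has a second arm or sends an edge of $\Phi$ to $D$. Add to $D\cup\bigcup\mathcal P$ a double ray in $T$ with arm $\ell$, or a ray from $D$ into $\ell$, respectively. Lemma 5.3 gives a new bridge whose arms are $\ell$ and a neighbour of $\ell$ in the resulting subframe. Its path in $J$ is shorter, a contradiction.

Otherwise $T$ has a neighbour in $\bigcup\mathcal P\cup Z_1$. Since $Z_1$ is connected and avoids $D$, some ray $L$ ending in $\ell$ avoids $D$ and meets $\bigcup\mathcal P\cup Z_0$ exactly in its first vertex $y$. There are two cases.

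- The vertex $y$ lies on some $P_g\in\mathcal P$, and the tail $yP_g$ avoids $Z_0$. Replace $P_g$ by the double ray $L\cup yP_g$. By Lemma 5.3 for $S$, either $ab$ or $\ell g$ is a joinable pair in $Q'$. Neither is.
- Otherwise, the arms in $Q'\setminus\{a,b\}$ have disjoint rays from $Z_0$ avoiding $D$. This is clear if $y\notin\bigcup\mathcal P$. If $y\in P_g$, use $P_gyL$ and the tail of $P_g$ after $Z_0$. By Lemma 5.3 for $Z_0$, the pair $ab$ is joinable in $Q'$, again a contradiction. ∎

We also need a version of a standard consequence of (K3).

**Lemma 5.5.** *For every $q$ there is a $w$ with the following property. Let $L$ be a union of at most $q$ disjoint paths, and let $K_1,\dots,K_j$ be disjoint finite connected graphs avoiding the ends of these paths. Then $L\cup\bigcup K_i$ contains disjoint paths $L'$ joining the same pairs, such that no $w$ disjoint subpaths of $L'$ all meet the same $w$ of the $K_i$.*

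*Proof.* Choose $L'$ with as few edges outside $\bigcup K_i$ as possible, and discard the $K_i$ that it misses. Partition each $K_i$ into connected sets, each containing exactly one component of $L'\cap K_i$. Contract these sets in $L'\cup\bigcup K_i$.

Now $L'$ is spanning. It is also unique, since any other solution would omit one of its edges and lift to a better choice of $L'$. So the contracted graph has bounded tree-width by (K3).

Suppose $w$ disjoint subpaths all met $w$ of the $K_i$. Each contracted vertex lies on at most two of the subpaths. So the unions of one subpath and one $K_i$ form a bramble of order at least $w/2$, which is impossible for large $w$. ∎

## 6. Consequences of well-quasi-ordering

Statement (W) concerns unlabelled graphs, so we need graphs that can act as labels. Let $T_2$ be the infinite binary tree.

**Lemma 6.1.** *For every countable graph $D$ without a $K_{\aleph_0}$ minor, there is a connected locally finite $M\not\preccurlyeq D$ with countably many ends, all thin. Moreover $T_2\not\preccurlyeq M$, and $(r+1)M\not\preccurlyeq M$ for some finite $r$.*

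*Proof.* Given a tree $T\subseteq\mathbb N^{<\mathbb N}$, take for each $t\in T$ the Cartesian product of $K_{|t|+1}$ with a ray. Join the first clique for $t^\frown n$ completely to the $n$th clique for $t$. Call the result $M_T$.

An infinite branch of $T$ gives a $K_{\aleph_0}$ minor of $M_T$. So the analytic set $\{T:M_T\preccurlyeq D\}$ consists of well-founded trees. The set of all well-founded trees is not analytic [K]. Hence some well-founded $T$ has $M=M_T\not\preccurlyeq D$. The ends of $M$ correspond to the nodes of $T$ and are thin.

Any model in $M$ induces a finite-to-one map on ends, so $T_2\not\preccurlyeq M$. A finite-to-one continuous map does not lower Cantor–Bendixson rank. Therefore every model of $M$ in $M$ has a ray in one of the finitely many ends of maximum rank. Let $r$ be the sum of their degrees. ∎

**Lemma 6.2.** *Assume (W). Let $H_1,H_2,\dots$ be cones without $K_{\aleph_0}$ minors, with a common root set $S\neq\emptyset$. Then some infinite subsequence is increasing under $\preccurlyeq_S$.*

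*Proof.* Give each $H_n$ an extra root, adjacent to one interior vertex, and let $\ell=|S|+1$. Take $M$ and $r$ from Lemma 6.1 for the disjoint union of these graphs. Attach $\ell+r+1$ copies of $M$ to each root, each by an edge. By (W) we may assume that the resulting graphs form an increasing sequence.

Consider a model of one of them in the next. Suppose the branch set of a root contained no root. Then it would lie in one component of the host minus its roots, together with $r+1$ disjoint models of $M$. This is impossible.

So the roots are permuted, and no other branch set contains a root. The model of the interior is connected and adjacent to at least two root branch sets. It therefore lies in the interior of the host cone, and we may discard the copies of $M$.

Finally, compose consecutive models. Infinitely many of the initial composites induce the same permutation, and between these indices the roots are fixed. ∎

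**Lemma 6.3.** *Let $\omega$ be a thin end of $G$, where $K_{\aleph_0}\not\preccurlyeq G$. Suppose that $\omega$ is isolated, or has a neighbourhood of finite tree-width, or that (W) holds. Then there are arbitrarily small plain movable cones at $\omega$.*

*Proof.* We follow [III, Section 5]. Take a frame $\mathcal R$ of size $d=\deg(\omega)$. By (K4) there are nested plain cones $U_1,U_2,\dots$ shrinking to $\omega$, each with $d$ roots, one on each ray. Name the roots by their rays.

In the last two cases, (K2) or Lemma 6.2 gives an increasing subsequence. Each of its members satisfies $U_n\preccurlyeq_S\mathcal R$.

If $\omega$ is isolated, the graphs between consecutive root sets are eventually finite. By (K1), all but finitely many of them are minors of infinitely many later ones, with both root sets respected. Joining such models along $\mathcal R$ gives $U_n\preccurlyeq_S\mathcal R$ for all large $n$. In all cases Lemma 4.3 applies. ∎

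**Definition 6.4.** A plain cone $H$ at $\omega$ is *anchored* if there are vertices $\alpha(s)$ of $G$, one for each root $s$, with the following property. For every sketch $\Lambda$ in $H$ and every $Y$, some $\Lambda^X$ has a model in $G$ such that:

- the branch set of each root $s$ contains its *anchor* $\alpha(s)$;
- all representing edges lie in $C(Y,\omega)$, and so do the branch sets of all vertices outside the finite part.

We call this a *$Y$-model* of $\Lambda$.

**Lemma 6.5.** *Let $\omega$ be a thick end of $G$, where $K_{\aleph_0}\not\preccurlyeq G$. If $\omega$ is isolated or (W) holds, then there are arbitrarily small anchored cones at $\omega$.*

*Proof.* By Menger's theorem there is an arbitrarily small plain cone $U$ at $\omega$. If $\omega$ is isolated we take $U$ one-ended. Let $X_1\subseteq X_2\subseteq\cdots$ contain the roots and exhaust $U$, and put $C_n=C(X_n,\omega)$. We first find an $n$ and models $\varphi_m$ in $U$, fixing the roots, that send edges of $C_n$ into $C_m$.

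**Assuming (W).** Here $\varphi_m$ will be a model of $U$ itself. Take $M_0\not\preccurlyeq G$ from Lemma 6.1, and join it to $T_2$ by an edge. Let $M'$ be the Cartesian product of the result with $K_3$. Then $M'$ is $3$-connected and has only thin ends. Take $M\not\preccurlyeq M'$ and $r$ from Lemma 6.1. Note that $M'$ is a minor of neither $U$ nor $M$.

Form $H_n$ from $U$ by attaching $r+3$ copies of $M$, by edges, to every interior vertex, and by gluing a copy of $M'$ along every edge of $C_n$. By Lemma 6.2, some $H_n$ has root-fixing models in infinitely many $H_m$. Consider one such model.

The branch set of a vertex of $U$ meets $U$. Otherwise it lies in a component of $H_m-U$, and this component has at most two neighbours, so it would contain $r+1$ disjoint models of $M$. Hence the model restricts to a model $\varphi_m$ of $U$ in $U$.

Let $uv$ be an edge of $C_n$. By $3$-connectedness, all branch sets of the copy of $M'$ at $uv$ meet a single copy of $M'$ in $H_m$. So the branch sets of $u$ and $v$ contain the two ends of an edge of $C_m$. We let this edge represent $uv$.

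**Isolated ends.** Let $\Lambda$ be a standard sketch with rays $T_1,\dots,T_k$. An *$(n,m)$-copy with twist $\pi$* is a root-fixing model of its finite part that sends the edges in $C_n$ into $C_m$, together with $k$ disjoint rays. The $i$th ray must start in the branch set of the $i$th terminal, avoid the model otherwise, and end in a tail of $T_{\pi(i)}$.

For some $n$, every standard sketch has $(n,m)$-copies for all $m$. Otherwise there are $n_1<n_2<\cdots$ and sketches $\Lambda_i$ without $(n_i,n_{i+1})$-copies. In the finite part of $\Lambda_i$, label the roots individually, mark the terminals, and mark the edges in $C_{n_i}$. Then (K1) and the weak linking lemma give a contradiction.

For fixed $k$, consider the twists that occur for all finite parts and all $m$. This set is non-empty by the pigeonhole principle. It is closed under composition, since any $(n,n)$-copy lies in a larger standard sketch with $k$ rays, which we can copy in turn. So it contains the identity.

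A copy with trivial twist extends to a model of $\Lambda^X$ for large $X$. Let $\varphi_m$ be such a model for the $m$th member of a cofinal sequence of standard sketches.

**Finding the cone.** Fix a free ultrafilter on $\mathbb N$, and say *most* for a set in it. An edge or end of $U$ *escapes* if, for every $Y$, its image under $\varphi_m$ lies in $C(Y,\omega)$ for most $m$. All edges and ends in $C_n$ escape. The *sources* are the roots of $U$, the endvertices of non-escaping edges, and the non-escaping ends.

Take a largest family $\mathcal P$ of disjoint rays or double rays from sources to $\omega$. It is finite, since all of them meet $N[X_n]$. By (K4), every finite set of sources that includes those of $\mathcal P$ is separated from $\omega$ by a set $S$ consisting of one vertex on each member of $\mathcal P$.

Among such separators for the sources of $\mathcal P$ alone, one has the least $C(S,\omega)$. This follows from submodularity, since the thickness of $\omega$ excludes an infinite descending sequence. This $S$ separates all sources from $\omega$. Let $H$ be the plain cone with roots $S$. All its edges and ends escape.

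For $s\in S$, enlarge the $\varphi_m$-branch set of $s$ by the branch sets along its member of $\mathcal P$, back to the source or sufficiently far towards it. There is a fixed $Y$ such that, for most $m$, the enlarged set meets both $C(Y,\omega)$ and its complement. Hence for most $m$ it contains the same vertex $\alpha(s)\in Y$.

Finally, let $\Lambda$ be a sketch in $H$ and let $Y$ be arbitrary. For most $m$, the model $\varphi_m$ sends the edges of its finite part and the ends of its rays into $C(Y,\omega)$. For large $X$ it then yields a $Y$-model. ∎

## 7. Existence of movable cones

**Lemma 7.1.** *Let $K_{\aleph_0}\not\preccurlyeq G$, and let $H$ be an anchored cone at a thick end $\omega$. Suppose every thin end in $H$ has arbitrarily small plain movable cones. Then the interior of $H$ contains the interior of a weakly movable cone at $\omega$.*

*Proof.* Let $\Lambda$ be a sketch in $H$ with finite part $F$. Consider a sequence of $Y_m$-models of $\Lambda$, where the $Y_m$ increase and exhaust $G$. By *the trees* we mean the branch sets of the vertices of $F$. Their *pins* are the anchors and the ends of representing edges.

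After passing to a subsequence, each vertex and edge of $G$ either eventually lies in the tree of one fixed vertex, or eventually lies in no tree. Those of the first kind form the *limit forest* $\Phi$. The sequence is *tame* if $\Phi$ is a sketch with only $\omega$-rays. The vertices of $F$ whose trees meet $\Phi$ are its *wanderers*. They include the roots of $H$.

**Step 1.** *There is a $c$ such that every standard sketch has a tame sequence with at most $c$ wanderers.*

In each model, choose the trees with as few edges as possible, keeping the pins and the other branch sets. Let $X$ contain the anchors. For large $m$, the portion of the trees outside $X\cup C(X,\omega)$ contains no pins, so it serves only to connect vertices of $X$. There are finitely many such connection patterns. By minimality this portion has bounded size, so it lies in a finite set independent of $m$.

Choose the $m$th model so that its representing edges and its other branch sets avoid the rungs $K_1,\dots,K_m$. Deleting the pins and the vertices of degree at least $3$ from the trees leaves a number of paths that is bounded in terms of $\Lambda$. Discard the boundedly many rungs which contain a deleted vertex or an end of such a path. Reroute the paths by Lemma 5.5, using the remaining rungs.

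Take a limit forest $\Phi$. Almost all rungs lie in any given $C(X,\omega)$, so all rays of $\Phi$ belong to $\omega$. Any finitely many disjoint $\omega$-rays meet almost all rungs, so Lemma 5.5 bounds the number of arms. All leaves and isolated vertices of $\Phi$ are anchors. Thus the sequence is tame.

Among the tame sequences whose trees have only pins as leaves, choose one with as few arms as possible. Suppose two arms $a,b$ of one component of $\Phi$ are joinable. Let $\mathcal R$ be a frame of tails of $\Phi$, containing no anchors and only vertices of degree $2$.

Given $X\supseteq V(\Phi-\bigcup\mathcal R)$, take an $X$-variant $\mathcal R'$ and a joining path as in Definition 5.1. They differ from $\mathcal R$ within a finite set, on which all late models agree with $\Phi$. In such a model, substitute $\mathcal R'$ for $\mathcal R$ and add the joining path. Delete the initial segment of $R'_b$ before that path, and prune the trees.

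Letting $X$ grow gives a tame sequence whose limit lies in $\Phi-R_b$, a contradiction. So Lemma 5.4, with $A$ the set of anchors, bounds the number of components of $\Phi$ independently of $\Lambda$. This bounds the number of wanderers.

**Step 2.** *Confining the wanderers.*

Take limits of the at most $c$ wanderers in the compact space of vertices and ends of $H$, along an ultrafilter on the standard sketches that contains all final segments. We obtain a finite vertex set $W$ and a finite set $E$ of ends with the following property. For every $Z$, arbitrarily large standard sketches have tame sequences with at most $c$ wanderers, all lying in
$$W\cup\bigcup_{\eta\in E}C(Z,\eta).$$

Choose disjoint plain movable cones $U_1,\dots,U_r$, avoiding $W$, at the thin ends in $E$. Fix a root frame in each. Let $W^+$ consist of $W$ and the roots of these cones.

Call a sketch *reduced* if it meets each $U_i$ exactly in that root frame, with the roots as terminals, and its finite part contains $W^+$ and all edges at $W^+$ outside the $U_i$. We claim that *every reduced sketch $\Lambda$ has a tame sequence with all wanderers in $W^+$.*

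Let $X$ contain the finite part $F$ of $\Lambda$ and separate any two ends that belong to $E$ or to $\Lambda$. Suppose $\Lambda$ has $k$ rays in the end $\eta$.

- If $\eta$ is thin, fix an $X$-variant of them ending in the first $k$ rays of $\mathcal T_\eta$.
- If $\eta$ is thick, fix such a variant for every choice of $k$ among the first $k+c$ rays of $\mathcal T_\eta$.

Let $Z$ contain $X$ and the initial segments of all these variants, up to the points where they have joined $\mathcal T_\eta$. Take a large standard sketch $\Lambda'$ and a tame sequence for $Z$ as above.

For thick $\eta$, some $k$ of the $k+c$ rays contain no wanderer outside $W$, and we use the corresponding variant. For thin $\eta\notin E$, the variant contains no wanderer outside $W$ in any case. The remaining rays of $\Lambda$ start at roots of the $U_i$.

Use these variants to realise $\Lambda\preccurlyeq_F\Lambda'$, and compose with the tame sequence. The new limit forest is a union of components of the old one, and all its wanderers lie in $W^+$. This proves the claim.

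**Step 3.** *Turning wanderers into roots.*

A *splitting* $H'$ of $H$ is obtained as follows. Choose a subset of $W^+$ containing the roots of $H$. Replace each of its vertices by new vertices which partition the edges at that vertex, keeping together all its edges into any $U_i$. Let $R$ be the set of new vertices. There are finitely many splittings.

Let $\Lambda$ be a sketch whose finite part contains all edges at $W^+$ and whose terminals lie outside $W^+$. It corresponds to a sketch $\Lambda'$ in each splitting. We claim that for some splitting,
$$\Lambda'\preccurlyeq_R\mathcal T\quad\text{for some $\omega$-frame $\mathcal T$ indexed by $R$.}\tag{$*$}$$

Since the $U_i$ are movable, we may replace the part of $\Lambda$ in each $U_i$ by its root frame. This is compatible with all splittings, if we let the edge attaching a root to its ray stand for all its edges into $U_i$. Take a tame sequence for this reduced sketch from Step 2, and delete the finite part of $\Phi$ from the trees.

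In each late model, the tree of a wanderer falls into subtrees, each containing the start of a ray of $\Phi$. These subtrees partition the edges at the wanderer. Choose one such ray for each class, and pass to a subsequence on which the partitions and the chosen rays are constant. This defines a splitting and a frame $\mathcal T$.

For any large closed $Y$, the remainder of a late model meets $Y$ only in the $Y$-parts of the rays of $\Phi$, and these are pendant paths. Contract those belonging to $\mathcal T$, delete the others, and discard the subtrees that carry no representing edge. What remains is a model in $\mathcal T^Y$. This proves $(*)$.

In fact one splitting satisfies $(*)$ for all its sketches. Otherwise take a failing sketch for each splitting, and apply the claim to a standard sketch above all of them.

In this splitting $H'$, Menger's theorem gives disjoint $\omega$-rays starting in $R$, and a set $S$, with one vertex on each of them, that separates $R$ from $\omega$. We may assume that these rays meet $R$ only in their first vertices. The component of $H'-S$ containing $\omega$, together with $S$, forms a cone $B$ in $G$.

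Given a sketch in $B$, add the $R$–$S$ segments of these rays, apply $(*)$, and contract the segments. By Lemma 4.3, $B$ is weakly movable. ∎

*Proof of Theorem 1.2, and of the implication from (W) in Theorem 1.3.* If $K_{\aleph_0}\preccurlyeq G$, then every graph with a $G$-minor contains $\aleph_0G$ as a minor. So assume $K_{\aleph_0}\not\preccurlyeq G$.

Lemma 6.3 gives arbitrarily small plain movable cones at all thin ends. Under the hypothesis of Theorem 1.2 every thick end is isolated, because a graph of finite tree-width has no thick end. So under either hypothesis, Lemmas 6.5 and 7.1 give arbitrarily small weakly movable cones at all thick ends. Now apply Theorem 4.5. ∎

## 8. Antichains and non-ubiquitous graphs

In this section a *rooted graph* is a connected locally finite graph with one root. We write $A\le A'$ if $A$ has a model in $A'$ fixing the root.

To attach the *limb* $L(A)$ at a vertex $v$, take a $K_5$, identify one of its vertices $q$ with the root of $A$, and join another vertex $p$ to $v$. The use of pendant copies of $K_5$ along the boundary of a grid follows Carmesin [C].

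**Lemma 8.1.** *Let $G$ be a ray $v_1v_2\dots$ with $L(A_i)$ attached at $v_i$. Let $\Gamma$ be a connected planar graph $\Sigma$ with limbs attached. For any model of $G$ in $\Gamma$, one of the following holds.*

1. *Some limb $L(A')$ of $\Gamma$ satisfies $A_i\le A'$ for all large $i$.*
2. *The model contains disjoint connected sets $V_i\subseteq V(\Sigma)$, for all large $i$, with consecutive ones adjacent. Each $V_i$ contains a vertex carrying a limb $L(A')$ with $A_i\le A'$.*

*Proof.* If the branch set of $v_i$ lies in a limb, then so do all earlier ones or all later ones. Hence either almost all these branch sets lie in one limb $L(A')$, or almost all of them meet $\Sigma$.

In the first case, the models of almost all $v_i$ and their limbs lie in $A'$. Join the root of $A'$ to one of these branch sets by a path. For large $i$ this path avoids the model of $L(A_i)$. Following it, the model of the ray, and the branch sets of $p$ and $q$ shows that $A_i\le A'$.

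In the second case, the five branch sets of the $K_5$ of $L(A_i)$ all meet one non-planar block of $\Gamma$. This block lies in a limb $L(A')$. The union of the branch sets of $v_i$ and $p$ contains the edge attaching that limb, so the rest of $L(A_i)$ is modelled inside the limb.

Whether the block is the $K_5$ of $L(A')$ or lies in $A'$, the branch sets of $v_i$ and of the $K_5$ together contain the root of $A'$, and $A_i-q$ is modelled inside $A'$. Hence $A_i\le A'$. Let $V_i$ be the intersection of $\Sigma$ with the branch sets of $v_i$ and $p$. ∎

**Lemma 8.2.** *For every $b$ there are arbitrarily large $L$ with the following property. Divide a $bL\times bL$ grid into cells of size $b\times b$, and let $\Sigma$ contain this grid, attached only along its boundary. Then $\Sigma$ has no family of disjoint connected sets $U_{xy},V_{xy}$, for $x,y\in[L]$, such that both $U_{xy}$ and $V_{xy}$ meet the cell $(x,y)$, each $U_{xy}$ is adjacent to $U_{x+1,y}$, and each $V_{xy}$ is adjacent to $V_{x,y+1}$.*

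*Proof.* Let $L=10^r$ with $r>56b^2$. The *size* of a set is its number of vertices in the grid. For $K=10^j$ with $1\le j\le r$, divide the cells into $K\times K$ blocks, and consider one block.

Suppose that in one of its $K/5$ middle rows, all the sets $U_{xy}$ for the $3K/5$ middle cells have size less than $K/10$. Then their union crosses the central square of side $2K/5$ from left to right. The analogous statement holds for the columns and the sets $V_{xy}$. The two crossings would intersect, so each block has at least $K/5$ sets of size at least $K/10$.

Thus at least $L^2/(5\cdot10^j)$ sets have size at least $10^{j-1}$. The total size is therefore at least
$$\sum_{j=1}^r 0.9\cdot10^{j-1}\cdot\frac{L^2}{5\cdot10^j}=0.018\,rL^2>b^2L^2,$$
which exceeds the number of vertices of the grid. ∎

**Theorem 8.3.** *If $A_1,A_2,\dots$ is an antichain of rooted graphs, then the ray $G$ with $L(A_i)$ attached at its $i$th vertex is not ubiquitous.*

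*Proof.* **The host graph.** Let $L_t$ be an increasing sequence given by Lemma 8.2 for $b=t$, and put $M_t=2^{t+4}$. Call the positive integers *colours*. Divide them into consecutive *stages* $s=2,3,\dots$, where stage $s$ has $sL_s^2M_s$ colours. Identify the colours of each stage, in order, with equal subintervals of $[0,1)$.

The graph $\Sigma\subseteq\mathbb N\times\mathbb N$ is a stack of rectangular grids, called *rooms*, aligned along the left boundary. The rooms form consecutive *corridors* $t=1,2,\dots$. Each room of corridor $t$ is joined to the next room by only its $t$ leftmost vertical edges.

Corridor $t$ consists of an entrance room followed by $M_t$ *groups* of rooms, one for each interval $[g/M_t,(g+1)/M_t)$. Each group has a room for every pair $n<n'\le t$, containing a $tL_t\times tL_t$ grid called a *box*, and one final room.

For each $n$ we choose $n$ disjoint rays, forming *layer $n$*. We colour their vertices so that each ray passes through all colours in order. Different layers may overlap, and a vertex may receive several colours.

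- Layer $n$ starts in the entrance room of corridor $n$. There its rays run in turn along the left boundary, each over a stretch carrying all colours of the stages below $2n$. They then turn right, earlier rays going further right, and continue upwards.
- In corridor $t\ge n$, layer $n$ carries stage $t+n$. Each group receives the colours in its interval.
- In the box for $n<n'$, layer $n$ snakes through the cells row by row, and layer $n'$ column by column. Each of the two layers uses one colour per cell, the same on all its rays. The colours left over in a group go in its final room.

The stages are long enough for this, and we make the rooms large enough. Obtain $\Gamma$ by attaching $L(A_i)$ at every occurrence of colour $i$. Layer $n$ shows that $nG\preccurlyeq\Gamma$.

**No infinite packing.** Suppose $\aleph_0G\preccurlyeq\Gamma$. As the $A_i$ form an antichain, Lemma 8.1 gives infinitely many disjoint *chains* $(V_i)$ in $\Sigma$, with chosen vertices $x_i\in V_i$ of colour $i$. By planarity, at most one chain meets the left boundary infinitely often. Discard it, and shorten the others so that they avoid the left boundary and begin at the start of a stage.

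Call a group in corridor $t$ *bad* if it contains a vertex $x_i$ of some chain for which $x_{i-1}$ or $x_{i+1}$ lies outside that corridor. Fewer than $2t$ edges leave the corridor, and each lies in at most two of the connected sets $V_i\cup V_{i+1}$. So fewer than $4t$ of its groups are bad.

Since $\sum_t4t/M_t<1$, some $z\in[0,1)$ lies in the interval of no bad group. For a chain $P$ and a stage $s$ which it covers, let $f_P(s)$ be the corridor in which $P$ takes the colour of stage $s$ containing $z$. Then $s/2\le f_P(s)<s$.

Put $t=f_P(s)$. The group of corridor $t$ containing $z$ is not bad. So $P$ takes in this group all the colours that layer $s-t$ has there. This has two consequences.

(i) If $f_P(s)=f_{P'}(s')$, then $s=s'$, even when $P=P'$. Otherwise the box for the two layers contradicts Lemma 8.2.

(ii) At most $s-t$ chains satisfy $f_P(s)=t$, since layer $s-t$ has only that many rays.

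Fix one chain, beginning at stage $\sigma$, and let $f$ be its function. By (i), $f$ is injective. As $f(s)<s$, it omits only finitely many values. Hence, by (i) again, every $f_P$ eventually agrees with $f$. Now (ii) gives $s-f(s)\to\infty$.

For large $S$, it follows that $f$ maps $\{\sigma,\dots,S\}$ injectively into $\{1,\dots,S-\sigma\}$. This is impossible. ∎

For a non-empty countable set $\mathcal A$ of rooted graphs, let $T(\mathcal A)$ be a ray with one limb at each vertex, in which every $L(A)$ with $A\in\mathcal A$ occurs infinitely often. Root it at its first vertex. Lemma 8.1 gives:
$$\text{if }T(\mathcal A)\preccurlyeq T(\mathcal B),\text{ then every }A\in\mathcal A\text{ satisfies }A\le B\text{ for some }B\in\mathcal B.\tag{$**$}$$

*Proof of the remaining implication in Theorem 1.3.* Suppose (W) fails. Then the rooted graphs contain an infinite antichain or a strictly descending sequence $A_1,A_2,\dots$. By Theorem 8.3, it suffices to turn such a sequence into an antichain.

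Only $A_1$ can have a $K_{\aleph_0}$ minor, so we may assume that none does. We may also assume that either all or none of the $A_i$ have a $T_2$ minor. We choose graphs $B_j$, rooted arbitrarily, such that $B_j\not\preccurlyeq B_i$ for $i<j$, and such that no $A_i$ is comparable with any $B_j$.

- If all the $A_i$ have a $T_2$ minor, take $B_j$ from Lemma 6.1 for the disjoint union of $A_1,B_1,\dots,B_{j-1}$.
- If none does, let $B_j$ be $T_2$ with $K_{j+2}$ attached at a vertex. Here $A_i\not\preccurlyeq B_j$, because (K2) implies that every $A_i$ has infinite tree-width.

By $(**)$, the graphs $T(\{A_j,B_j\})$ form an antichain. ∎

*Proof of Theorem 1.4.* We adapt an encoding that Georgakopoulos [G] used for rayless graphs.

For a non-empty finite graph $F$, let $\widehat F$ be its complete join with $K_5$, rooted arbitrarily. Then $\widehat F\preccurlyeq\widehat{F'}$ implies $F\preccurlyeq F'$. For a hereditarily countable non-empty set $x$ built from finite graphs, define recursively $\widehat x=T(\{\widehat y:y\in x\})$.

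Order these objects in the usual way. Finite graphs are compared as minors. A graph is below a set if it is below some member, and a set is below a set if each of its members is below some member of the other. Then $\widehat x\preccurlyeq\widehat{x'}$ implies $x\le x'$. If $x$ is a graph, this holds because $\widehat x$ is $2$-connected and contains $K_6$, so it is a minor of a block $\widehat F$ of $\widehat{x'}$. If $x$ is a set, it follows from $(**)$ by induction.

If the finite graphs are not better-quasi-ordered, then this order is not a well-quasi-order [P, Theorem 3.45]. The graphs $\widehat x$ have finite blocks and countably many ends, so they have no $T_2$ minor. The preceding proof therefore yields an antichain of graphs with finite blocks. Theorem 8.3 now gives (1).

The minor-closed classes of finite graphs are well-founded by (K1). If they are not well-quasi-ordered, they contain an infinite antichain $x_1,x_2,\dots$. The graphs $\widehat{x_i}$ are one-ended and form an antichain. The non-ubiquitous graph given by Theorem 8.3 then has exactly one non-isolated end, which proves (2). ∎

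## 9. Outlook

By Theorem 1.3, any infinite antichain of connected locally finite graphs would disprove the Ubiquity Conjecture, and every counterexample must come from a failure of (W). The proofs also show that the conjecture is equivalent to a weak form of [III, Question 5.15]: every connected locally finite graph without a $K_{\aleph_0}$ minor is minor-equivalent to one with an extensive tree-decomposition.

Georgakopoulos [G] proved that the finite graphs are better-quasi-ordered if and only if the countable rayless graphs are well-quasi-ordered. We do not know the corresponding statement for locally finite graphs.

**Question 9.1.** Does better-quasi-ordering of the finite graphs imply (W), and hence the Ubiquity Conjecture?
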